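# The Koiran–Perifel theorem without interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koiran and Perifel proved that if $\mathsf{VP}^0=\mathsf{VNP}^0$, then every polynomial family that can be evaluated in $\mathsf{CH/poly}$ at integer points has constant-free arithmetic circuits of polynomial size. Their proof carries out multivariate Lagrange interpolation on exponentially long integers, and rests on the uniform threshold circuits for iterated multiplication and division. We give a short proof that uses neither. It reads the whole polynomial from its value at one point. That point is too large to be queried, but its residues modulo small primes are not. The only outside facts needed are Chebyshev's bound on the $k$-th prime and the existence of primitive roots.

## 1. Introduction

### The theorem

A *constant-free circuit* computes an integer polynomial from variables and the constant $1$, using gates $+,-,\times$. Write $\tau(f)$ for the least size of such a circuit for $f$. The *formal degree* is $1$ at an input, the maximum of the two incoming formal degrees at a $\pm$ gate, and their sum at a $\times$ gate.

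- $\mathsf{VP}^0_{\rm nb}$ consists of the families $(f_n)$ with $\tau(f_n)=n^{O(1)}$.
- $\mathsf{VP}^0$ consists of the families with constant-free circuits of polynomial size and polynomial formal degree.
- $\mathsf{VNP}^0$ consists of the families $\sum_{y\in\{0,1\}^{s(n)}}g_n(x,y)$, where $(g_n)\in\mathsf{VP}^0$ and $s$ is polynomially bounded.

The counting hierarchy $\mathsf{CH}$ consists of the languages obtained from languages in $\mathsf P$ by a constant number of majority quantifiers over strings of polynomial length. The class $\mathsf{CH/poly}$ also allows polynomial advice.

A family $f_n\in\mathbb Z[x_1,\dots,x_{u(n)}]$ has *exponential format* if $u(n)=n^{O(1)}$ and both its degree and the bit length of its coefficients are at most $2^{n^{O(1)}}$. It *can be evaluated in $\mathsf{CH/poly}$ at integer points* if it has exponential format and
$$\{(1^n,a_1,\dots,a_{u(n)},j,b):\text{ bit } j\text{ of } f_n(a)\text{ is } b\}\in\mathsf{CH/poly}.$$
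Integers are written in binary with a sign bit.

**Theorem 1** (Koiran and Perifel [KP, Theorem 3]). *Suppose $(f_n)$ can be evaluated in $\mathsf{CH/poly}$ at integer points. If $\mathsf{VP}^0=\mathsf{VNP}^0$, then $(f_n)\in\mathsf{VP}^0_{\rm nb}$.*

### Previous proofs

The proof in [KP] expands the Lagrange basis polynomials of an exponentially large grid and clears their denominators. It multiplies them by the values of $f_n$, divides the denominators out again, and sums. This puts the coefficients of $f_n$ in $\mathsf{CH/poly}$, after which Valiant's criterion [V] gives the circuit.

The interpolation steps use Bürgisser's closure theorem [B09, Theorem 3.10]: exponentially long integers whose bits are computable in $\mathsf{CH/poly}$ are closed under exponential sums, exponential products and integer division. That theorem is in turn derived from the uniform $\mathsf{TC}^0$ circuits of Hesse, Allender and Barrington [HAB].

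The later treatments I know keep this foundation. Bürgisser [B26, Theorem 4.12] recasts the result as a collapse $\mathsf{VP}^0_{\rm nb}=\mathsf{VCH}^0$ and adds a uniform version, taking the closure theorem as a basic tool. Andrews, Garg and Schost [AGS] give uniform constant-depth circuits for interpolation, by expressing inverse Vandermonde matrices through Stirling numbers. They pass to $\mathsf{CH}$ using [HAB].

### What is new

We prove Theorem 1 without interpolation, the closure theorem, or any theorem about threshold circuits. Two observations make this possible.

1. **One value suffices.** Kronecker substitution packs all coefficients of $f$ into the integer $N=f(B,B^D,B^{D^2},\dots)$. The hypothesis does not let us evaluate $f$ there, because $B$ has exponentially many bits. But $N\bmod q$ needs only one evaluation of $f$, at that point reduced modulo $q$.
2. **The exact bits of $N$ are not needed.** An arithmetic circuit can use digits in $\{-1,0,1\}$. These come from knowing each $N/2^j$ modulo $1$ to within $1/8$. They split into blocks that represent the coefficients of $f$ exactly, signs included.

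The proof uses only the hypothesis
$$\mathsf{VNP}^0\subseteq\mathsf{VP}^0_{\rm nb},\tag{H}$$
which follows from $\mathsf{VP}^0=\mathsf{VNP}^0$. It also uses only the values of $f_n$ modulo primes. As a result, the applications in [KP] to exponential sums and products follow in a few lines (Section 4).

### Credit for the tools

The individual tools are known, and we prove what we use of them. Lemma 2 is Valiant's criterion [V], and Lemma 3(e) is the collapse used in [B09]. Multiplying through discrete logarithms goes back to [BCH]. Kronecker substitution at a huge power of two is used in [ABKM] for polynomials given by circuits, and in [B09, KP] for explicit products. Handling a huge integer in $\mathsf{CH}$ through its residues is from [ABKM]. The approximate halves and partial fractions in Step 2 come from [CDL, HAB]. Redundant telescoping digits like those of Step 3 occur in Jeřábek's version [J] of that algorithm.

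The contribution here is the direct route from evaluations to a circuit.

## 2. Easy functions

From now on we assume (H) and suppress the index $n$.

An integer is *short* if it has $n^{O(1)}$ bits. A function of short integers is *easy* if it is computed by Boolean circuits of size $n^{O(1)}$; in particular, its values are short. Such statements refer to an arbitrary fixed polynomial bound on the total length of the arguments. If a function is defined only on some arguments, such as primes, its circuit may do anything on the others.

Anything computable in polynomial time with calls to easy functions is easy. This includes arithmetic, modular inversion and modular exponentiation on short integers. We will nest the closure rules below only a constant number of times, so all sizes stay polynomial.

We identify an integer $0\le y<2^s$ with its bits $y_0,\dots,y_{s-1}$.

**Lemma 2.** *Let $g(w,y)$ be easy, where $w\in\{0,1\}^r$, $y\in\{0,1\}^s$ and $r,s=n^{O(1)}$. Then there is a polynomial $G(W,Z)$ with $\tau(G)=n^{O(1)}$ such that, for every Boolean $w$,*
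$$G(w,Z)=\sum_{y<2^s}g(w,y)\,Z_0^{y_0}\cdots Z_{s-1}^{y_{s-1}}.$$

*Proof.* Take a polynomial-size circuit of NAND gates for $g$. Give gate $k$ a variable $v_k$, and let $\alpha_k,\beta_k$ be the variables among $W,y,v$ that feed it. Let $\sigma$ and $o_0,o_1,\dots$ be the variables carrying the sign and the bits of the output. Summing over Boolean $y$ and $v$, put
$$G=\sum_{y,v}\ \prod_k\bigl(1-(v_k-1+\alpha_k\beta_k)^2\bigr)\cdot\Bigl((1-2\sigma)\sum_i2^io_i\Bigr)\cdot\prod_{i<s}(1-y_i+y_iZ_i).$$
The summand has a constant-free circuit of polynomial size and formal degree. So $G\in\mathsf{VNP}^0$, and (H) bounds $\tau(G)$.

Fix Boolean $w$ and $y$. The first factor is $1$ when $v$ lists the true gate values, and $0$ for every other $v$. For that $v$, the second factor is $g(w,y)$. The third factor is the required monomial. ∎

**Lemma 3.** *Let $g(w,y)$ be easy, let $m$ range over short nonnegative integers, and let $q$ range over short primes. The following are easy functions of their arguments:*

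- *(a) the sum $\sum_{y<m}g(w,y)$;*
- *(b) the least $y<m$ with $g(w,y)\ne0$, or $m$ if there is none;*
- *(c) the residue $\prod_{y<m}g(w,y)\bmod q$;*
- *(d) the $k$-th odd prime $q_k$, for short $k$;*
- *(e) membership of strings of polynomial length in any fixed language of $\mathsf{CH/poly}$.*

*Proof.* (a) Make $m$ part of $w$, and replace $g$ by $0$ when $y\ge m$. The sum is then $G(w,1,\dots,1)$. Its absolute value is below $2^t$ for some $t=n^{O(1)}$, so it suffices to run the arithmetic circuit for $G$ modulo $2^{t+1}$.

(b) By (a), we can count the suitable $y$ in any initial segment. Use binary search. It follows that quantifiers over short integers preserve easy predicates.

(c) Use (b) to test whether some factor is divisible by $q$, and if so return $0$. Otherwise use (b) to find the least primitive root $\gamma$, that is, the least $\gamma\in[1,q)$ with $\gamma^e\not\equiv1\pmod q$ for all $0<e<q-1$. By (b) again, the least $\ell=\ell(w,y,q)$ with $\gamma^\ell\equiv g(w,y)\pmod q$ is easy. Compute $\sum_{y<m}\ell(w,y,q)$ by (a), and raise $\gamma$ to that power modulo $q$.

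(d) Primality is easy by (b), so the number of odd primes up to $y$ is easy by (a). Use (b) to find the least $y$ at which this number reaches $k$. The search range is short, because $q_k=O(k^2)$ by Chebyshev's bound.

(e) Languages in $\mathsf P$ have polynomial-size circuits. A majority quantifier preserves this property by (a), and advice can be wired in. ∎

## 3. The proof

Say that $f$ has *easy residues* if $(q,a)\mapsto f(a)\bmod q$ is easy, for short primes $q$ and $a\in\{0,\dots,q-1\}^u$.

**Theorem 4.** *Assume (H). Every family of exponential format with easy residues is in $\mathsf{VP}^0_{\rm nb}$.*

**Theorem 4 implies Theorem 1.** Let $f$ be as in Theorem 1. Since $f$ has exponential format and $q$ is short, there is a short $m$ such that $|f(a)|<2^m$ for all the points $a$ in question. The sign of $f(a)$ and the bits $b_j(a)$ of $|f(a)|$ are easy by Lemma 3(e). Hence
$$f(a)\equiv\pm\sum_{j<m}b_j(a)\,(2^j\bmod q)\pmod q,$$
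and $f$ has easy residues by Lemma 3(a). ∎

**Proof of Theorem 4.** Choose $D=2^p\ge8$, with $p=n^{O(1)}$, such that $\deg f<D$ and every coefficient of $f$ has absolute value at most $2^D/8$. Put
$$B=2^D,\qquad L=D^{u+1}.$$
The integers $D$ and $L$ are short.

For $0\le e<D^u$, write $e=e_1+e_2D+\dots+e_uD^{u-1}$ in base $D$, and let $c_e$ be the coefficient of $x_1^{e_1}\cdots x_u^{e_u}$ in $f$. Define
$$N=f\bigl(B,B^D,\dots,B^{D^{u-1}}\bigr)=\sum_{e<D^u}c_eB^e,\qquad T_e=\sum_{e\le k<D^u}c_kB^{k-e}\quad(0\le e\le D^u).$$
The integers $T_e$ satisfy
$$\Bigl|\frac N{B^e}-T_e\Bigr|\le\frac B8\Bigl(\frac1B+\frac1{B^2}+\cdots\Bigr)\le\frac14.\tag{1}$$
Taking $e=D^u$, where $T_e=0$ and $B^e=2^L$, gives $|N|\le2^L/4$.

**Step 1. The residue $N\bmod q$ is an easy function of the short prime $q$.**

Compute $a_i=2^{D^i}\bmod q$ for $1\le i\le u$; the exponents $D^i$ are short. Since $B^{D^{i-1}}=2^{D^i}$, we have $N\equiv f(a_1,\dots,a_u)\pmod q$.

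**Step 2. For $0\le j\le L$ we can write**
$$\frac N{2^j}=M_j+\theta_j+\varepsilon_j,\qquad M_j\in\mathbb Z,\quad|\theta_j|\le\frac12,\quad|\varepsilon_j|\le\frac18,\tag{2}$$
**where $j\mapsto16L^2\theta_j$ is an easy integer-valued function.**

We replace each factor $1/2$ by a nearby fraction whose denominator is a product of short primes. Split the first $L^2$ odd primes into $L$ consecutive blocks of $L$ primes. Let $A_i\ge3^L$ be the product of the $i$-th block. Given $j$, consider the integers
$$Q=A_1\cdots A_j=q_1\cdots q_{jL},\qquad X=N\prod_{i=1}^j\frac{A_i+1}2.$$
Then $X/Q=N\prod_{i\le j}\bigl(\frac12+\frac1{2A_i}\bigr)$. In a product of numbers from $[0,1]$, changing one factor by $\delta$ changes the product by at most $\delta$. As $L\ge8$, this gives
$$\Bigl|\frac XQ-\frac N{2^j}\Bigr|\le\frac{2^L}4\cdot\frac L{2\cdot3^L}\le\frac1{16}.\tag{3}$$

Next we expand $X/Q$ in partial fractions. For $1\le k\le jL$, let
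$$r_k=N\cdot2^{-j}\cdot\prod_{i\le j}(A_i+1)\cdot\Bigl(\prod_{l\le jL,\ l\ne k}q_l\Bigr)^{-1}\bmod q_k,$$
with inverses taken modulo $q_k$. This is an easy function of $(j,k)$. Indeed, Lemma 3(d) gives the primes and Step 1 gives $N\bmod q_k$. Three uses of Lemma 3(c) give $A_i\bmod q_k$ and the two displayed products.

By construction, $r_kQ/q_k\equiv X\pmod{q_k}$. So $X-\sum_kr_kQ/q_k$ is divisible by each of $q_1,\dots,q_{jL}$, and hence by $Q$. That is,
$$\frac XQ-\sum_{k\le jL}\frac{r_k}{q_k}\in\mathbb Z.\tag{4}$$

Round each $r_k/q_k$ down to a multiple of $1/(16L^2)$, and add the results by Lemma 3(a). Subtract the integer that brings the sum into $[-\frac12,\frac12)$, and call the result $\theta_j$. There are at most $L^2$ terms, so the total rounding error is at most $1/16$. Together with (3) and (4), this proves (2).

**Step 3. Reading off the circuit.**

For $0\le j<L$, define the integer $d_j=M_j-2M_{j+1}$. By (2),
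$$d_j=(2\theta_{j+1}-\theta_j)+(2\varepsilon_{j+1}-\varepsilon_j),$$
and the last term has absolute value at most $3/8$. So $d_j$ is the integer nearest to $2\theta_{j+1}-\theta_j$. In particular, $j\mapsto d_j$ is easy, and $d_j\in\{-1,0,1\}$.

At $j=De$ we have $2^j=B^e$, so (1) and (2) give
$$|M_{De}-T_e|\le\tfrac12+\tfrac18+\tfrac14<1.$$
Both numbers are integers, so $M_{De}=T_e$. Each block of $D$ digits therefore telescopes to a coefficient:
$$\sum_{i<D}d_{De+i}\,2^i=M_{De}-2^DM_{D(e+1)}=T_e-BT_{e+1}=c_e.$$
Setting $x_0=2$, we obtain
$$f=\sum_{e<D^u}\ \sum_{i<D}d_{De+i}\;x_0^{\,i}\,x_1^{e_1}\cdots x_u^{e_u}.\tag{5}$$

Apply Lemma 2 to $j\mapsto d_j$, with $s=p(u+1)$ and no argument $w$. It gives a polynomial-size constant-free circuit for
$$G(Z)=\sum_{j<L}d_j\,Z_0^{j_0}\cdots Z_{s-1}^{j_{s-1}}.$$
The bits of $j=De+i$ are the $p$-bit expansions of $i,e_1,\dots,e_u$, in that order. So the substitution
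$$Z_{pk+t}=x_k^{2^t}\qquad(0\le k\le u,\ \ 0\le t<p)$$
turns $G$ into the right side of (5). By repeated squaring, it costs $O(s)$ further gates. Hence $\tau(f)=n^{O(1)}$. ∎

This completes the proof of Theorem 1.

## 4. Consequences

The converse of Theorem 4 is immediate. A constant-free circuit of size $s$ can be run modulo $q$. Its polynomial has degree at most $2^s$, and the sum of the absolute values of its coefficients is at most $2^{2^s}$. Thus, under (H), $\mathsf{VP}^0_{\rm nb}$ is exactly the class of families of exponential format with easy residues.

**Corollary 5** ([KP, Theorem 4], here under (H)). *If $(g_n(x,y))\in\mathsf{VP}^0_{\rm nb}$, then the families $\sum_yg_n(x,y)$ and $\prod_yg_n(x,y)$, taken over Boolean vectors $y$, are in $\mathsf{VP}^0_{\rm nb}$.*

*Proof.* The sum of the absolute values of the coefficients is subadditive and submultiplicative. By the bounds above, both families therefore have exponential format. They have easy residues by Lemma 3(a) and (c). Apply Theorem 4. ∎

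In [KP], this corollary needs the closure theorem again, along with the theorem of [ABKM] that the bits of an integer given by a circuit are computable in $\mathsf{CH}$. Neither is needed here.

The proof also gives the variant in [KP, Section 3.4], where (H) is replaced by the assumption $\tau(\mathrm{PER}_n)=n^{O(1)}$ on the permanent. By [B09], this assumption implies that every $(G_n)\in\mathsf{VNP}^0$ satisfies $\tau(2^{t(n)}G_n)=n^{O(1)}$ for some polynomially bounded $t$. Lemma 2 then provides a circuit for $2^tG$. Lemma 3 still holds, because a Boolean circuit can divide by $2^t$. Step 3 yields $\tau(2^{t'(n)}f_n)=n^{O(1)}$ for some polynomially bounded $t'$.

## 5. Comparison with the earlier proof

When its citations are unfolded, the proof in [KP] contains the ingredients of Section 2 and Step 2: Valiant's criterion, the collapse of $\mathsf{CH}$, discrete logarithms, approximate halves and partial fractions. It also uses Kronecker substitution, to expand the Lagrange basis. The table lists what it needs beyond these.

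| Needed in [KP] or in the results it cites | In this proof |
|---|---|
| Multivariate Lagrange formula on an exponential grid | One evaluation of $f$ per prime |
| Coefficients of the basis polynomials, and their common denominator | Not needed |
| Iterated addition of long integers in binary | Sums of short integers only |
| Iterated multiplication of long integers in binary | Products modulo a short prime only |
| Division of long integers | Not needed |
| Exact conversion from residues to binary | An estimate to within $1/8$, then telescoping |
| Translation of uniform threshold circuits into $\mathsf{CH}$ | Not needed |

The long integers $B,N,T_e,A_i,Q,X,M_j$ appear only in the analysis. The Boolean computations in Steps 1–3 never determine a bit or the sign of any of them.

## References

[ABKM] E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.* 38 (2009), 1987–2006.

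[AGS] R. Andrews, A. Garg and É. Schost. Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904, 2026.

[BCH] P. Beame, S. Cook and H. J. Hoover. Log depth circuits for division and related problems. *SIAM J. Comput.* 15 (1986), 994–1003.

[B09] P. Bürgisser. On defining integers and proving arithmetic circuit lower bounds. *Comput. Complexity* 18 (2009), 81–103.

[B26] P. Bürgisser. Intractability of Hilbert's Nullstellensatz implies algebraic hardness of permanent. arXiv:2606.25121, 2026.

[CDL] A. Chiu, G. Davida and B. Litow. Division in logspace-uniform $\mathsf{NC}^1$. *RAIRO Theor. Inform. Appl.* 35 (2001), 259–275.

[HAB] W. Hesse, E. Allender and D. A. Mix Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. System Sci.* 65 (2002), 695–716.

[J] E. Jeřábek. Iterated multiplication in $VTC^0$. arXiv:2011.03095, 2020.

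[KP] P. Koiran and S. Perifel. Interpolation in Valiant's theory. arXiv:0710.0360, 2007; *Comput. Complexity* 20 (2011), 1–20. Numbering follows the arXiv version.

[V] L. G. Valiant. Completeness classes in algebra. *Proc. 11th ACM STOC* (1979), 249–261.
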